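\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\mathsf{dist}}
\newcommand{\cso}{\mathsf{CSO}}
\newcommand{\gcso}{\mathsf{GCSO}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{Clustering with Set Outliers without Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $k$-center clustering with set outliers, one may discard $z$ out of $m$
given subsets of an $n$-point metric space before clustering what is left.
Surianarayanan, Kumar, and Sintos proved that $2k$ centers and $2fz$ discarded
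sets achieving at most twice the optimal cost can be found in
$O((n+m)^{2.38}\log n)$ time, where no point lies in more than $f$ sets. Their
proof searches for the optimal radius, and for each guess it solves and rounds
a linear program.

We give a short proof that uses only the triangle inequality and double
counting. The algorithm keeps $2k+1$ far-apart points and lets them pay for the
sets that contain them. It is deterministic, never guesses the radius, and runs
in $O((n+m)^2\log n)$ time. The same counting argument gives simpler and faster
algorithms for disjoint sets and for rectangular outliers.
\end{abstract}

\section{Introduction}

The $k$-center objective measures a clustering by its worst-served point, so a
small amount of noise can ruin it. The usual remedy is to allow a few points to
be ignored. Noise often comes in groups, however: all readings of a broken
sensor, or all records of an unreliable source. To model this, Surianarayanan,
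Kumar, and Sintos~\cite{SKS} introduced \emph{$k$-center clustering with set
outliers}, in which whole sets of points are ignored. Their central result is a
tri-criteria approximation algorithm for arbitrary metrics and arbitrary sets.

In this note we reprove that result by an elementary argument. Suppose that we
hold $2k+1$ points so far apart that no optimal cluster contains two of them.
Then most of them lie in sets that the optimum discards. If each of these points
pays the same amount to every set containing it, the optimal sets therefore
collect at least a $1/(2f)$ share of the money, although we do not know which
sets they are. We discard a set once it has collected one unit. The optimal sets
can collect only $z$ units, so we discard at most $2fz$ sets before we run out
of far-apart points. At that moment $2k$ centers suffice.

\subsection{Notation and Problem Definition}

We follow the notation of~\cite{SKS}. Let $(P,\dist)$ be a finite metric space
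whose distances can be evaluated in constant time. For $C,A\subseteq P$, write
$\dist(p,C)=\min_{c\in C}\dist(p,c)$ and $\rho(C,A)=\max_{p\in A}\dist(p,C)$,
with $\dist(p,\emptyset)=\infty$ and $\rho(C,\emptyset)=0$.

\begin{definition}[$\cso(P,\HH,k,z)$]
The input is a metric space $P$ of $n$ points, a family $\HH$ of $m$ subsets
whose union is $P$, and positive integers $k,z$. A pair $(C,H)$ is \emph{valid}
if $H\subseteq\HH$ and $C\subseteq P\setminus\bigcup H$. Its \emph{cost} is
$\rho(C,P\setminus\bigcup H)$. The task is to find a cheapest valid pair with
$|C|\le k$ and $|H|\le z$.
\end{definition}

Throughout, $(C^*,H^*)$ is a fixed optimal pair, $\rho^*$ is its cost, and $f$
is the largest number of sets of $\HH$ that share a point. A
\emph{$(\mu_1,\mu_2,\mu_3)$-approximation} is a valid pair with
$|C|\le\mu_1k$, $|H|\le\mu_2z$, and cost at most $\mu_3\rho^*$. The geometric
problem $\gcso$ is the case where $P\subset\mathbb{R}^d$ for a constant $d$,
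distances are Euclidean, and the members of $\HH$ are given as axis-parallel
hyper-rectangles.

\subsection{Related work}

For ordinary $k$-center, Gonzalez~\cite{Gon} obtained a $2$-approximation by
repeatedly choosing the point farthest from the centers chosen so far. With $z$
single-point outliers, Charikar et al.~\cite{CKMN} gave a greedy
$3$-approximation, and Chakrabarty et al.~\cite{CGK} gave an LP-based
$2$-approximation. Ding et al.~\cite{DYW} adapted the rule of Gonzalez to point
outliers, using the fact that a constant fraction of the $(1+\eps)z$ farthest
points are inliers. Our argument runs in the opposite direction: it finds a set
in which most points are outliers.

The closest work is~\cite{SKS}, which contains the only earlier proof of the
theorem that we know of. That proof runs a binary search over the pairwise
distances. For each distance it solves a linear relaxation with the algorithm of
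Jiang et al.~\cite{JSWZ}, which relies on fast matrix multiplication. It then
rounds the set variables by a threshold and the center variables greedily. For
$\gcso$, the solver is replaced by multiplicative weight updates, implemented
with BBD trees, range trees, and a well-separated pair decomposition.

Both of our ingredients are classical. The farthest-point rule and the
pigeonhole bound on far-apart points are from~\cite{Gon}, and maintaining such
points under deletions is common in dynamic $k-$center algorithms~\cite{BEF}.
Charging sets until one is fully paid for is the method of Bar-Yehuda and
Even~\cite{BE}. Bar-Yehuda~\cite{Bar} applied it to partial covering, with
charges proportional to (truncated) degrees. What we add is the observation that
$2k+1$ far-apart points form a partial covering constraint for which this
charging works, and that the farthest-point rule supplies such constraints
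without knowing $\rho^*$.

\subsection{Our contributions}

\begin{itemize}
\item \textbf{A short proof of the main theorem.} Section~\ref{sec:general}
gives a $(2,2f,2)$-approximation for $\cso$ in $O((n+m)^2\log n)$ time. This
implies the theorem of~\cite[Section~2.2]{SKS} in full. The proof is
self-contained. It has no relaxation, solver, rounding, or binary search.

\item \textbf{Two special cases.} Sections~\ref{sec:disjoint}
and~\ref{sec:geo} recover, with better bounds, the results of~\cite{SKS} for
disjoint sets and for general rectangles; see Table~\ref{tab}. The proof of the
main theorem does not depend on these sections.
\end{itemize}

We do not revisit the hardness result of~\cite{SKS}, its further speed-up for
disjoint rectangles, or its relational algorithms.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Problem} & \textbf{Approximation} & \textbf{Running time} & \textbf{Source}\\
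\hline
$\cso$ & $(2,2f,2)$ & $O((n+m)^{2.38}\log n)$ & \cite{SKS}\\
       & $(2,2f,2)$ & $O((n+m)^{2}\log n)$ & Theorem~\ref{thm:main}\\
\hline
$\cso$, $f=1$ & $(2,2,O(1))$ & $O((nk+k^2m+\beta^2+\gamma^{2.38})\log\beta)$ & \cite{SKS}\\
       & $(2,2,6)$ & $O(nk+\beta^2\log\beta)$ & Theorem~\ref{thm:disjoint}\\
\hline
$\gcso$ & $(2+\eps,2f,2+\eps)$ & $O((k+z)(n+m)\log^{d+2}n)$ & \cite{SKS}\\
       & $(2+\eps,2f,2)$ & $O(z(n+m)\log^{d}n)$ & Theorem~\ref{thm:geo}\\
\hline
\end{tabular}
\caption{Comparison of bounds. Here $\eps\in(0,1)$ is a constant,
$\beta=\min\{n,km\}$, and $\gamma=\min\{\beta,k^2z\}+\min\{m,kz\}$.}
\label{tab}
\end{table}

\section{Clustering with set outliers}

\subsection{Approximation Algorithm for General $\cso$}
\label{sec:general}

\paragraph{Algorithm.}
Algorithm~\ref{alg} keeps the discarded sets $H$, the active points
$A=P\setminus\bigcup H$, a set of centers $C\subseteq A$, and a \emph{load}
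$\ell(h)$ for each set $h$. It grows $C$ to $2k+1$ points by the farthest-point
rule, recording the solutions it passes on the way. It then performs a
\emph{charging step}: every center pays the same amount $\delta$ to each set
containing it, with $\delta$ chosen so that some load just reaches $1$. That set
is discarded, and the process repeats.

\begin{algorithm}[h]
\caption{Grow and charge}\label{alg}
\DontPrintSemicolon
$A\gets P$,\quad $C\gets\emptyset$,\quad $H\gets\emptyset$,\quad
$\ell(h)\gets0$ for all $h\in\HH$\;
\While{$|H|\le 2fz$}{
  \While{$|C|\le 2k$}{
    record $(C,H)$, and return it if its cost $\rho(C,A)$ is $0$\;
    add to $C$ a point of $A$ farthest from $C$\;
  }
  among the sets meeting $C$, let $h_0$ minimize $(1-\ell(h))/|h\cap C|$,
  and let $\delta$ be the minimum\;
  $\ell(h)\gets\ell(h)+\delta\,|h\cap C|$ for all $h\in\HH$\;
  $H\gets H\cup\{h_0\}$,\quad $A\gets A\setminus h_0$,\quad
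  $C\gets C\setminus h_0$\;
}
\Return a recorded pair of least cost\;
\end{algorithm}

The set $h_0$ exists because $\HH$ covers $P$. It contains an active point, so
it is not yet in $H$, and hence the algorithm terminates. By the choice of
$\delta$, all loads stay in $[0,1]$ and every set in $H$ has load $1$. Every
recorded pair is valid and has $|C|\le2k$ and $|H|\le2fz$. Only the cost remains
to be bounded.

\paragraph{Correctness.}

\begin{lemma}\label{lem:far}
If the points of $S\subseteq P$ are pairwise more than $2\rho^*$ apart, then
$\sum_{h\in H^*}|h\cap S|\ge|S|-k$.
\end{lemma}

\begin{proof}
Each point of $S\setminus\bigcup H^*$ is within $\rho^*$ of a center of $C^*$.
By the triangle inequality, no center serves two of them. So all but at most $k$
points of $S$ lie in $\bigcup H^*$.
\end{proof}

\begin{lemma}\label{lem:cost}
Some recorded pair has cost at most $2\rho^*$.
\end{lemma}

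\begin{proof}
Suppose not. Then the algorithm does not return early, so it ends with
$|H|>2fz$. When a point joins $C$, its distance from $C$ is the cost just
recorded, which exceeds $2\rho^*$. Hence the points of $C$ are always pairwise
more than $2\rho^*$ apart.

In a charging step $|C|=2k+1$. By Lemma~\ref{lem:far}, the total load of $H^*$
grows by at least $(k+1)\delta$. Each point lies in at most $f$ sets, so the
total load of $\HH$ grows by at most $f(2k+1)\delta$. Let $\Delta$ be the sum of
$\delta$ over all charging steps. At the end,
\begin{equation}\label{eq:count}
(k+1)\Delta\le\sum_{h\in H^*}\ell(h)\le z
\qquad\text{and}\qquad
|H|\le\sum_{h\in\HH}\ell(h)\le f(2k+1)\Delta .
\end{equation}
Thus $|H|\le\frac{2k+1}{k+1}fz<2fz$, a contradiction.
\end{proof}

\paragraph{Running time.}
A point that leaves $C$ also leaves $A$ and never returns. So $C$ undergoes at
most $2n$ insertions and deletions, and there are at most $m$ charging steps. We
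build the point--set incidence matrix in $O(nm)$ time. For every set $h$ we
maintain $|h\cap C|$, and for every active point we keep its distances to $C$ in
a balanced search tree. An insertion or deletion then takes $O(n\log n+m)$ time,
including finding the farthest point and copying a record. The rest of a
charging step takes $O(n+m)$ time. We have proved the following.

\begin{theorem}\label{thm:main}
For every instance $\cso(P,\HH,k,z)$ with $n$ points and $m$ sets,
Algorithm~\ref{alg} deterministically computes a $(2,2f,2)$-approximation in
$O((n+m)^2\log n)$ time.
\end{theorem}

\begin{remark}
The time bound does not depend on arithmetic with long fractions. To use only
$O(\log n)$-bit integer loads, replace the capacity $1$ by $B=4k(k+1)$ and round
$\delta$ down to an integer. Loads still never exceed the capacity. After a
charging step $B-\ell(h_0)<2k+1$, so every discarded set has load at least
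$B-2k=2k(2k+1)$. The inequalities~\eqref{eq:count} become $(k+1)\Delta\le zB$
and $2k(2k+1)|H|\le f(2k+1)\Delta$, which again give $|H|\le2fz$.
\end{remark}

\subsection{Approximation Algorithm for Disjoint $\cso$}
\label{sec:disjoint}

Now let the sets be nonempty and pairwise disjoint, so that $f=1$. As in the
first phase of the coreset construction of~\cite{SKS}, we thin out each set
separately. No second phase is needed.

The \emph{farthest-first traversal} of a set $X$ lists its points as
$p_1,p_2,\dots$, each one farthest from its predecessors. Its first $s$ points
can be found in $O(s|X|)$ time. The distance from $p_i$ to its predecessors does
not increase with $i$, so for $2\le s\le|X|$,
\begin{equation}\label{eq:gon}
\rho(\{p_1,\dots,p_{s-1}\},X)=\min_{i<j\le s}\dist(p_i,p_j).
\end{equation}

\paragraph{Algorithm.}
For each $h\in\HH$, let $S_h$ consist of the first $\min\{|h|,2k+1\}$ points of
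its farthest-first traversal. Run Algorithm~\ref{alg} on $P'=\bigcup_hS_h$ with
the sets $S_h=h\cap P'$. Return its centers $C$, together with the family $H$ of
those $h$ for which $S_h$ was discarded.

\paragraph{Correctness.}
The pair $(C,H)$ is valid, with $|C|\le2k$ and $|H|\le2z$.
Lemma~\ref{lem:far} applies in particular to subsets of $P'$. So the proof of
Lemma~\ref{lem:cost} holds for this run with the $H^*$ and $\rho^*$ of the
original instance, and $\rho(C,S_h)\le2\rho^*$ for every $h\notin H$. If such an
$h$ differs from $S_h$, then $|S_h|=2k+1>|C|$. Two points of $S_h$ then share a
nearest center and are at most $4\rho^*$ apart. By~\eqref{eq:gon},
$\rho(S_h,h)\le4\rho^*$, and so $\rho(C,h)\le6\rho^*$.

\paragraph{Running time.}
The traversals take $O(nk)$ time in total, and
$m\le|P'|\le\min\{n,(2k+1)m\}$. The time bound of Theorem~\ref{thm:main} now
gives the following.

\begin{theorem}\label{thm:disjoint}
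For disjoint sets, a $(2,2,6)$-approximation for $\cso(P,\HH,k,z)$ can be
computed in $O(nk+\beta^2\log\beta)$ time, where $\beta=\min\{n,km\}$.
\end{theorem}

\section{Geometric clustering with rectangular outliers}
\label{sec:geo}

With slightly more than $2k$ centers, we can afford to let loads overshoot their
capacity. The payments can then have a fixed size, and $O(z/\eps)$ charging
steps suffice.

\subsection{Relevant Background for $\gcso$}

We use two standard tools for $n$ points in $\mathbb{R}^d$, where $d$ is
constant. They affect only the running time.

\paragraph{Farthest-first traversal.}
The first $s$ points of a farthest-first traversal can be computed in
$O(n\log s)$ time~\cite{FG}; see also~\cite[Section~3.1]{HM}.

\paragraph{Range tree.}
A range tree~\cite{BCKO} can be built in $O(n\log^dn)$ time. It stores
\emph{canonical subsets} of total size $O(n\log^dn)$, along with their sizes.
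In $O(\log^dn)$ time, it expresses the points in a query hyper-rectangle as a
disjoint union of $O(\log^dn)$ canonical subsets.

\subsection{Approximation Algorithm for General $\gcso$}

\paragraph{Algorithm.}
Let $s=\lfloor(2+\eps)k\rfloor+1$ and $t=\lceil(2+\eps)/\eps\rceil$. Start with
$A=P$, $H=\emptyset$, and all loads zero. Perform the following round $2zt$
times, and then return a recorded pair of least cost.
\begin{enumerate}
\item If $|A|<s$, return $(A,H)$, which has cost $0$.
\item Let $S=\{p_1,\dots,p_s\}$ be the start of a farthest-first traversal of
$A$. Record $(S\setminus\{p_s\},H)$.
\item Add $|h\cap S|$ to the load of every rectangle $h$. Put into $H$ each new
rectangle whose load is at least $ts$, and remove its points from $A$.
\end{enumerate}

\paragraph{Correctness.}

\begin{lemma}
The algorithm returns a $(2+\eps,2f,2)$-approximation.
\end{lemma}

\begin{proof}
The returned pair is valid and has at most $s-1\le(2+\eps)k$ centers. Each round
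adds at most $fs$ to the total load, so $|H|\le 2zt\cdot fs/(ts)=2fz$ at all
times.

Suppose that the returned cost exceeds $2\rho^*$. Then all rounds are completed,
and by~\eqref{eq:gon} the points of each $S$ are pairwise more than $2\rho^*$
apart. By Lemma~\ref{lem:far}, each round adds at least
$s-k>s\,\frac{1+\eps}{2+\eps}$ to the total load of $H^*$. In the end this load
exceeds
\[
2zt\cdot s\,\frac{1+\eps}{2+\eps}
= zs\Bigl(t+\frac{t\eps}{2+\eps}\Bigr)\ge zs(t+1).
\]
However, a rectangle gains at most $s$ per round, and gains nothing once its
load has reached $ts$. So every load is below $s(t+1)$. Since $|H^*|\le z$, this
is a contradiction.
\end{proof}

\paragraph{Running time.}
In each round we compute $S$ and the recorded cost in $O(n\log n)$ time. We get
all the counts $|h\cap S|$ from a range tree over $S$ in $O((n+m)\log^dn)$ time.
For removals we use a single range tree over $P$. When a rectangle enters $H$,
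we scan those of its canonical subsets that have not been scanned before, and
mark their points inactive. This takes $O((n+m)\log^dn)$ time over the whole
run. There are $O(z/\eps)$ rounds.

\begin{theorem}\label{thm:geo}
For $n$ points and $m$ hyper-rectangles in $\mathbb{R}^d$, with $d$ constant,
and for any $\eps\in(0,1)$, a $(2+\eps,2f,2)$-approximation for $\gcso$ can be
computed in $O(\eps^{-1}z(n+m)\log^dn)$ time.
\end{theorem}

\section{Conclusion}

The $(2,2f,2)$ guarantee for clustering with set outliers follows from one fact:
among $2k+1$ far-apart points, a majority are outliers. The argument needs only
farthest points and the sets that contain them. It would be interesting to see
how efficiently it can be run on the output of a join query without computing
that output, and whether a similar charging scheme works for $k$-median and
$k$-means with set outliers.

\end{document}
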